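\documentclass[a4paper,10pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ann}{Assumption}
\numberwithin{equation}{section}
\numberwithin{theo}{subsection}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Limit theorems for supercritical branching random walks in random environment and contact processes conditioned on being small}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supercritical branching process in random environment, conditioned on being small at a late generation, may be strongly, intermediately or weakly supercritical. We prove that this phase transition disappears when the environment varies in space. We treat branching random walks on $\ZZ^d$ with general offspring distributions, in an environment which is independent in time and independent, or merely weakly mixing, in space. In the whole supercritical phase, the probability of having $k$ individuals in generation $n$ is asymptotic to $\vartheta_k\gamma^n$. We also obtain conditional limit theorems, Ornstein--Zernike asymptotics and, under moment conditions, an exact equivalent for the lower large deviations. The method applies to the contact process in dimension $d\geq2$. For every supercritical infection rate, the tail of the finite extinction time and the approach to equilibrium are purely exponential, with no polynomial correction.
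\end{abstract}

{\em AMS 2000 Subject Classification.} 60J80, 60K35, 60K37, 60F10

{\em Key words and phrases.} branching random walk in random environment, contact process, supercritical, conditional limit theorem, mass gap

\section{Introduction}
In a branching process in random environment (BPRE) \cite{sm,at}, one offspring distribution is drawn in each generation, and all individuals use it. A supercritical BPRE can be small at a late time for two reasons. Its individuals may have been unlucky, or its environment may have been unfavorable. The competition between these mechanisms produces a phase transition \cite{BB14,Hut}. For linear fractional offspring distributions with logarithmic mean $X$, B\"oinghoff \cite{Bo} proved the following. If $\EE[Xe^{-X}]>0$, then $\PP(Z_n=1)\sim\vartheta\gamma^n$, and the process conditioned on $\{Z_n=1\}$ stays of constant order. This is the \emph{strongly} supercritical regime. In the \emph{intermediate} regime $\EE[Xe^{-X}]=0$, a polynomial correction appears and the conditioned environment follows a meander. In the remaining \emph{weak} regime, the environment alone determines the exponential rate \cite{BB14}. See \cite{Af,BB13,GLM} for related results.

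We ask whether this phase transition persists in populations with spatial structure. Two standard models are considered. The first is the spatial version of the BPRE from \cite{bgk}, whose survival criterion was found in \cite{CY,GM}. The second is the contact process, in which individuals compete for sites. For its extinction time, exponential bounds are known in the whole supercritical phase \cite{BG,Li}, and the exponential rate was studied for $d=1$ in \cite{DS}. We know of no exact asymptotics for small populations in the supercritical branching random walk in random environment, nor in the supercritical contact process with $d\geq2$. We show that both models are always strongly supercritical.

The closest earlier results concern other regimes or other models. The \emph{subcritical} contact process, seen modulo translations, has purely exponential asymptotics \cite{AEGR,SS}. For finite clusters of supercritical \emph{unoriented} percolation, sharp asymptotics were proved in the plane in \cite{CIL}, and very recently in higher dimensions in \cite{FH1,AK,FH2}. As in the Ornstein--Zernike theory \cite{CI}, we reduce everything to a gap between the decay rates of a renewal sequence and of its irreducible part. We obtain this gap from a short general argument, which uses that a single survivor has a single ancestor. Bounding a set by the sum over its points is familiar from the subcritical case \cite{SS}. We also use restart arguments \cite{Du,Li}, the idea of independent attempts in disjoint slabs \cite{CCN}, and harmonic moments of large populations, as in \cite{BD} for BPRE.

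Let us define the first model. Fix $d\geq1$, let $|x|$ be the maximum norm and put $\Lambda_r:=\{x\in\ZZ^d:|x|\leq r\}$. A \emph{random environment} is a family $\Pi=(Q_{n,x})_{n\geq1,x\in\ZZ^d}$ of random probability distributions on $\mathbb{N}_0$. We always assume that the \emph{layers} $(Q_{n,x})_{x\in\ZZ^d}$ are i.i.d.\ in $n$, and that the law of a layer is translation invariant. Given $\Pi$, individuals reproduce independently. An individual at $x$ in generation $n-1$ has a number of children with distribution $Q_{n,x}$, and each child settles at an independent uniform point of $x+\Lambda_1$.

Let $\eta_n(x)$ be the number of individuals at $x$ in generation $n$, and let
\[Z_n:=|\eta_n|:=\sum_x\eta_n(x)\ ,\qquad \tau:=\inf\{n:Z_n=0\}\ .\]
We write $\PP_\eta$ for the law, averaged over $\Pi$, of the process started from the finite configuration $\eta$. The configuration with one individual at $x$ is $\delta_x$, and $\PP:=\PP_{\delta_0}$. The class of $\eta$ modulo translations is denoted by $\tilde\eta$. Let $Q:=Q_{1,0}$ and let $m$ be its mean. The role of the associated random walk is played by the directed polymer
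\[W_n(y):=\EE[\eta_n(y)\mid\Pi]\ ,\qquad W_n:=\sum_yW_n(y)\ ,\]
and the role of its drift by the free energy
\[\Psi:=\sup_{n\geq1}\ \max_{y\in\Lambda_n}\ \tfrac1n\EE[\log W_n(y)]\ .\]
We call the process \emph{supercritical} if $\Psi>0$. For environments which are independent in space, this is the survival criterion of \cite{CY,GM}. Jensen's inequality gives $\Psi\geq\EE[\log m]$. If the layers are constant in space, then $Z$ is a BPRE.

Section 2 contains the results. Section 3 develops the renewal structure common to both models, and Section 4 deals with the polymer. The theorems are proved in Sections 5 and 6. The letters $c,C,\beta$ denote positive constants which may change from line to line.

\section{Results}
\subsection{The branching random walk}
We work under either of two assumptions. The first one describes the classical spatial model and asks only for a logarithmic moment.
\begin{ann}\label{ass1}
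The $Q_{n,x}$ are i.i.d., $\EE|\log m|<\infty$, and $\PP(Q(0)>0,\,Q(1)>0)>0$.
\end{ann}
The second one allows spatial correlations which decay arbitrarily slowly. Recall that a layer is \emph{weakly mixing} if any finite number of independent copies of it are jointly ergodic under the translations of $\ZZ^d$.
\begin{ann}\label{ass2}
The layers are weakly mixing, $Q(0)>0$ and $Q(1)>0$ a.s., and for all $s>0$
\[\EE[m^s]<\infty\ ,\qquad \EE\big[(1-Q(0))^{-s}\big]<\infty\ .\]
\end{ann}
We begin with the probability of small values and of late extinction.
\begin{theo}\label{th1}
Let $\Psi>0$ and let Assumption \ref{ass1} or \ref{ass2} hold. There are $\gamma\in(0,1)$ and positive constants $\beta,\vartheta,\vartheta_1,\vartheta_2,\ldots$ such that for every $k\geq1$, as $n\to\infty$,
\[\PP(Z_n=k)=\vartheta_k\gamma^n\big(1+O(e^{-\beta n})\big)\ ,\qquad
\PP(n<\tau<\infty)=\vartheta\gamma^n\big(1+O(e^{-\beta n})\big)\ .\]
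Moreover, $\mathcal{L}(\tilde\eta_n\mid n<\tau<\infty)$ converges exponentially fast in total variation.
\end{theo}
The conditioned population remains small, and it has a recent common ancestor.
\begin{theo}\label{th2}
Under the assumptions of Theorem \ref{th1}, there is a probability distribution $r$ on finite configurations modulo translations such that for all $t\in(0,1)$
\[\mathcal{L}\big(\tilde\eta_{\lfloor nt\rfloor}\mid Z_n=1\big)\longrightarrow r\ .\]
For every $k$ there is a constant $C_k$ such that, for all large $n$ and all $l\leq n$,
\[\PP\big(Z_j\neq1\text{ for all }n-l\leq j\leq n\mid Z_n=k\big)\leq C_ke^{-\beta l}\ .\]
\end{theo}
The position of a single survivor obeys Ornstein--Zernike asymptotics at every velocity.
\begin{theo}\label{th3}
Under the assumptions of Theorem \ref{th1}, there are a strictly convex real-analytic function $I$ and a positive function $\Phi$ on $(-1,1)^d$ with the following property. If $v\in(-1,1)^d$ and $y_n\in\ZZ^d$ satisfies $y_n=nv+o(\sqrt n)$, then
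\[\PP(\eta_n=\delta_{y_n})\sim\Phi(v)\,n^{-d/2}\,e^{-nI(y_n/n)}\ .\]
\end{theo}
Under Assumption \ref{ass2}, the first formula of Theorem \ref{th1}, summed over $k$, extends to all lower large deviations. Put
\[\Theta(k):=\vartheta_1+\cdots+\vartheta_k\ ,\qquad \alpha:=\frac{\log(1/\gamma)}{\Psi}\ .\]
\begin{theo}\label{th4}
Let $\Psi>0$ and let Assumption \ref{ass2} hold. Then $\Theta(k)=k^{\alpha+o(1)}$ as $k\to\infty$. For every $b\in(0,\Psi)$, uniformly in $1\leq k\leq e^{bn}$,
\[\PP(1\leq Z_n\leq k)\sim\Theta(k)\,\gamma^n\ .\]
In particular, $\frac1n\log\PP(1\leq Z_n\leq e^{bn})\to(1-b/\Psi)\log\gamma$.
\end{theo}
This is the behavior of a Galton--Watson process in the Schr\"oder case \cite{FW}. The rate function is linear, with no part governed by the environment, in contrast to BPRE \cite{BB13}.

Some decorrelation is necessary. Take $d=1$ and an intermediately supercritical linear fractional law as in \cite{Bo}, with parameters taking finitely many values in $(0,1)$. Generate a layer from left to right, resampling the offspring distribution with probability $\varepsilon$ at each site. For $\varepsilon=0$, Theorem \ref{th1} fails by \cite{Bo}. For every $\varepsilon>0$, all four theorems apply.

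The reason is as follows. In a BPRE, one unfavorable generation affects a population of any size at a fixed price. In space, a large population occupies many sites, and the price of holding it back for one generation tends to infinity with its size. Keeping a single line alive has a fixed price per generation, so this strategy wins.

\subsection{The contact process}
Let $d\geq2$. In the contact process $(\eta_t)_{t\geq0}$, each site of $\ZZ^d$ carries at most one individual. Individuals die at rate $1$ and give birth onto each vacant nearest neighbor at rate $\lambda$. Let $\lambda_c$ be the critical value for survival. We identify configurations with sets and keep the notation $Z_t$, $\tau$, $\PP_A$.

We also allow a random environment. During the time interval $(n-1,n]$, the birth rate from $x$ to $y$ is then $\lambda_n(x,y)\in[\lambda_-,\lambda_+]$, where $\lambda_+<\infty$ and the layers $\lambda_n$ are i.i.d.\ with a translation invariant law. They may be constant in space.
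\begin{theo}\label{th5}
Let $d\geq2$ and $\lambda_->\lambda_c$. Then the conclusions of Theorems \ref{th1}, \ref{th2} and \ref{th3} hold for the contact process at integer times, with $\RR^d$ in place of $(-1,1)^d$.
\end{theo}
Without environment, this covers the whole supercritical phase and gives the exact speed of relaxation to the upper invariant measure $\bar\nu$.
\begin{theo}\label{th6}
Let $d\geq2$ and let the birth rate be a constant $\lambda>\lambda_c$. There are $\rho,\beta>0$, and constants $c_A>0$ for all finite nonempty $A\subset\ZZ^d$, such that as $t\to\infty$
\[\PP_{\ZZ^d}(\eta_t\cap A\neq\emptyset)-\bar\nu(\eta\cap A\neq\emptyset)=\PP_A(t<\tau<\infty)=c_Ae^{-\rho t}\big(1+O(e^{-\beta t})\big)\ .\]
\end{theo}
In one dimension, an interval has only two ends, whatever its length, and our argument does not apply. By analogy with \cite{CIL}, one expects a polynomial correction there. We also make no claim about environments in which the birth rate can be subcritical.

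\section{The renewal structure of small populations}\label{secren}
In this section, $(\eta_n)$ is any translation invariant Markov chain on finite configurations for which the empty configuration is absorbing. Define
\[N_K:=\#\{n\geq0:Z_n>K\}\ ,\qquad G_n:=\{Z_j\neq1\text{ for }1\leq j\leq n\}\ ,\]
where $G_0$ is the sure event. For $\theta\in\RR^d$, let
\[v_n(\theta):=\sum_ye^{\theta\cdot y}\,\PP(\eta_n=\delta_y)\ ,\qquad f_n(\theta):=\sum_ye^{\theta\cdot y}\,\PP(G_{n-1},\eta_n=\delta_y)\ .\]
The argument $\theta=0$ is omitted. We assume three conditions.
\begin{itemize}
\item[(C1)] For all $\eta,y,n$, \ $\PP_\eta(\eta_n=\delta_y)\leq\sum_x\eta(x)\,\PP_{\delta_x}(\eta_n=\delta_y)$.
\item[(C2)] For every $K$ there is $c_K>0$ such that $\PP_\eta(\eta_1=\delta_x)\geq c_K$ whenever $|\eta|\leq K$ and $\eta(x)\geq1$. Further, $\PP(Z_1=0)>0$, every $k\geq1$ is a possible value of some $Z_n$, the set $E:=\{y:\PP(\eta_1=\delta_y)>0\}$ contains $\Lambda_1$, and $v_n(\theta)\leq C(\theta)^n$ for all $\theta$ and $n$.
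\item[(C3)] For every $\psi>0$ there is $K\geq1$ such that $\EE_\eta[e^{\psi N_K};\tau<\infty]\leq1$ for all $\eta$.
\end{itemize}
The sequence $v_n(\theta)$ is supermultiplicative, so $\gamma(\theta):=\lim_nv_n(\theta)^{1/n}$ exists in $(0,\infty)$. Decomposing at the times at which $Z_n=1$, we get for small $|z|$
\begin{equation}\label{ren}
\sum_{n\geq0}v_n(\theta)z^n=\frac1{1-F(z,\theta)}\ ,\qquad F(z,\theta):=\sum_{n\geq1}f_n(\theta)z^n\ .
\end{equation}
The next lemma is the gap estimate on which everything rests.
\begin{lemma}\label{gap}
For every $\theta$ there are $C,\beta>0$ such that
\[f_n(\theta)\leq Ce^{-\beta n}\gamma(\theta)^n\qquad\text{for all }n\geq1\ .\]
\end{lemma}
\begin{proof}
Let $\psi$ be large and let $K$ be given by (C3). Put $L_n:=\#\{0\leq j<n:1\leq Z_j\leq K\}$. Write $f_n(\theta)=f_n'+f_n''$, where $f_n'$ is the contribution of $\{L_{n-1}<n/2-1\}$.

On this event, if $Z_n=1$, then $Z_j>K$ at more than $n/2$ times $j<n$, and the process dies in the next step with probability $\PP(Z_1=0)$. By the Cauchy--Schwarz inequality and (C3),
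\[f_n'\leq v_n(2\theta)^{1/2}\Big(\frac{e^{-\psi n/2}}{\PP(Z_1=0)}\Big)^{1/2}\ .\]
We fix $\psi$ so large that the right-hand side is $O(2^{-n}\gamma(\theta)^n)$. This fixes $K$.

To bound $f_n''$, take $z$ with $1/2\leq z\gamma(\theta)<1$ and define
\[H(\eta):=\sum_{j\geq0}z^j\sum_ye^{\theta\cdot y}\,\PP_\eta(\eta_j=\delta_y)\ ,\qquad V:=H(\delta_0)\in[1,\infty)\ .\]
Then $H(\delta_x)=e^{\theta\cdot x}V$, the function $H$ is finite by (C1), and $z\,\EE_\eta[H(\eta_1)]\leq H(\eta)$ for all $\eta$. Suppose that $1\leq|\eta|\leq K$, and let $x$ maximize $\theta\cdot x$ among the occupied sites. By (C1), $H(\eta)\leq KH(\delta_x)$. Hence (C2) gives
\[z\,\EE_\eta[H(\eta_1);Z_1\neq1]\leq H(\eta)-zc_KH(\delta_x)\leq(1-a)H(\eta)\ ,\]
where $a:=\min\{1/2,\,c_K/(2K\gamma(\theta))\}$ does not depend on $z$. It follows that
\[z^n(1-a)^{-L_n}H(\eta_n)\,I_{G_n}\ ,\qquad n\geq0\ ,\]
is a supermartingale starting from $V$. Therefore
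\[z^nf_n''\,V\leq z^{n-1}\,\EE\big[H(\eta_{n-1});G_{n-1},L_{n-1}\geq n/2-1\big]\leq(1-a)^{n/2-1}\,V\ .\]
Divide by $V$ and let $z\uparrow1/\gamma(\theta)$.
\end{proof}
By Lemma \ref{gap}, $F(\cdot,\theta)$ converges beyond $1/\gamma(\theta)$, which is the radius of convergence of the left-hand side of (\ref{ren}). This forces
\begin{equation}\label{root}
F\big(1/\gamma(\theta),\theta\big)=1\ .
\end{equation}
As $f_1(\theta)>0$, this is the only zero of $1-F(\cdot,\theta)$ in a slightly larger disc, and it is simple. For $\theta=0$, the residue theorem yields
\begin{equation}\label{un}
u_n:=\gamma^{-n}v_n=\vartheta_1+O(e^{-\beta n})\ ,\qquad \vartheta_1:=\Big(\sum_nnf_n\gamma^{-n}\Big)^{-1}>0\ .
\end{equation}
Since $F(1,0)\leq1-\PP(Z_1=0)<1$, we also have $\gamma<1$.
\begin{lemma}\label{last}
For all $K$ and $n$,
\begin{equation}\label{small}
\PP(G_n,1\leq Z_n\leq K)\leq f_{n+1}/c_K\ .
\end{equation}
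Moreover, $\PP(G_n,n<\tau<\infty)\leq Ce^{-\beta n}\gamma^n$.
\end{lemma}
\begin{proof}
The first claim is immediate from (C2). For the second one, let $\beta$ be as in Lemma \ref{gap} and take $K$ from (C3) with $e^{-\psi}<e^{-\beta}\gamma$. Let $i\leq n$ be the last time with $Z_i\leq K$. After time $i$, the population exceeds $K$ at least $n-i$ times, and it eventually dies. By the Markov property, the probability in question is at most
\[\sum_{i=0}^n\frac{f_{i+1}}{c_K}\,e^{-\psi(n-i)}\leq Ce^{-\beta n}\gamma^n\ .\qedhere\]
\end{proof}

\section{Properties of the directed polymer}
For a BPRE, lower deviations of $\log W_n$ have a finite exponential rate. For polymers in an i.i.d.\ field, they can be much less likely \cite{BA}. The following lemma shows that weak mixing is enough for this effect.
\begin{lemma}\label{poly}
Under Assumption \ref{ass2}, $\Psi$ is finite and for every $s>0$
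\begin{equation}\label{neg}
\limsup_{n\to\infty}\tfrac1n\log\EE[W_n^{-s}]\leq-s\Psi\ .
\end{equation}
Moreover, $\frac1n\log W_n\to\Psi$ in probability.
\end{lemma}
\begin{proof}
We have $\Psi\leq\log\EE[m]<\infty$. Since $m\geq1-Q(0)$, restriction to a single path shows that $W_n(y)$ has all negative moments for $y\in\Lambda_n$.

Fix $t$, $y\in\Lambda_t$ and $r\geq1$, and write $n=r'+kt$ with $r\leq r'<r+t$. Let $W^{(i)}(x)$ be the conditional mean number of descendants at $x+iy$ in generation $r'+it$ of an individual at $x+(i-1)y$ in generation $r'+(i-1)t$. Then
\[W_n\geq\sum_{x\in\Lambda_r}W_{r'}(x)\prod_{i=1}^kW^{(i)}(x)\ .\]
The sum is at least the geometric mean of its terms, so $\log W_n\geq A_0+A_1+\cdots+A_k$, where $A_0$ is the average of $\log W_{r'}(x)$ and $A_i$ is the average of $\log W^{(i)}(x)$ over $x\in\Lambda_r$. These variables are independent, $A_1,\ldots,A_k$ have the same law, and $\EE[e^{-sA_0}]$ is bounded in $n$. Hence the left-hand side of (\ref{neg}) is at most $t^{-1}\log\EE[e^{-sA_1}]$.

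By weak mixing, $t$ consecutive layers are jointly ergodic. Thus $A_1\to\EE[\log W_t(y)]$ in probability as $r\to\infty$. By Jensen's inequality, $\EE[e^{-2sA_1}]\leq\EE[W_t(y)^{-2s}]$ for all $r$. It follows that
\[\log\EE[e^{-sA_1}]\longrightarrow-s\,\EE[\log W_t(y)]\ .\]
Optimizing over $t$ and $y$ proves (\ref{neg}).

The lower bound on $\frac1n\log W_n$ follows from (\ref{neg}) and Markov's inequality. For the upper bound, resample one layer. This changes $\log W_n(y)$ by at most the largest change of the logarithmic mean at a site of $\Lambda_n$. As $\log m$ has exponential moments, this change is $O(\log n)$ in every $L^p$. Burkholder's inequality, applied to the martingale which reveals the layers one by one, gives
\[\big\|\log W_n(y)-\EE[\log W_n(y)]\big\|_{4d}=O(\sqrt n\log n)\]
uniformly in $y\in\Lambda_n$. The maximum of these deviations over $\Lambda_n$ is therefore $o(n)$ in probability. Since $\EE[\log W_n(y)]\leq n\Psi$, the claim follows.
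\end{proof}

\section{Proof of theorems for the branching random walk}
We first verify the conditions of Section \ref{secren}. Condition (C1) holds because $\eta_n=\delta_y$ implies that the progeny of one of the initial individuals is $\delta_y$.

For (C2), let $|\eta|\leq K$. There is an $\varepsilon>0$ such that, with probability bounded below uniformly in $\eta$, all occupied sites satisfy $Q_{1,x}(0)\geq\varepsilon$ and $Q_{1,x}(1)\geq\varepsilon$. Under Assumption \ref{ass1} this follows from independence, and under Assumption \ref{ass2} from a union bound. This gives $c_K>0$, $\PP(Z_1=0)>0$ and $E=\Lambda_1$. As $\Psi>0$ forces $\PP(m>1)>0$, the population can become arbitrarily large and can then be reduced to exactly $k$ individuals. The bound on $v_n(\theta)$ holds because $\eta_n$ is supported by $\Lambda_n$. It remains to prove (C3).

\subsection{Proof of (C3) under Assumption \ref{ass2}}
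\begin{lemma}\label{lyap}
For all $s,\varepsilon>0$ there are $t$ and $K$ such that, whenever $|\eta|>K$,
\[\EE_\eta\big[(1\vee Z_t)^{-s}\big]\leq e^{-(s\Psi-\varepsilon)t}\,|\eta|^{-s}\ .\]
\end{lemma}
\begin{proof}
By Lemma \ref{poly}, we can fix $t$ with $\EE[W_t^{-s}]\leq2^{-s-2}e^{-(s\Psi-\varepsilon)t}$. For an integer $M\geq1$, let $\mu_x:=\EE_{\delta_x}[Z_t\wedge M\mid\Pi]$. We have
\[\mu_0\geq3^{-dt}\prod_{i=1}^t\big(1-Q_{i,0}(0)\big)\ ,\]
and the right-hand side has all negative moments. Also $\mu_0\uparrow W_t$ as $M\to\infty$. So we can fix $M$ with $\EE[\mu_0^{-s}]\leq2\,\EE[W_t^{-s}]$.

Let $N:=|\eta|$ and $\bar\mu:=N^{-1}\sum_x\eta(x)\mu_x$. Given $\Pi$, the variable $Z_t$ dominates a sum of $N$ independent variables with values in $[0,M]$ and total mean $N\bar\mu$. By Chernoff's bound, $Z_t\leq N\bar\mu/2$ has conditional probability at most $e^{-N\bar\mu/(8M)}$. Hence
\[\EE_\eta\big[N^s(1\vee Z_t)^{-s}\mid\Pi\big]\leq2^s\bar\mu^{-s}+N^se^{-N\bar\mu/(8M)}\leq2^s\bar\mu^{-s}+CN^{-1}\bar\mu^{-s-1}\ .\]
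By convexity and translation invariance, every negative moment of $\bar\mu$ is bounded by that of $\mu_0$. The expectation of the right-hand side is thus at most $\frac12e^{-(s\Psi-\varepsilon)t}+C/N$.
\end{proof}
Given $\psi$, apply Lemma \ref{lyap} with $s\Psi-\varepsilon\geq\psi$, and put
\[h(\eta):=\min\big\{1,\,K^s(1\vee|\eta|)^{-s}\big\}\ .\]
Then $\EE_\eta[h(\eta_t)]\leq e^{-\psi t}h(\eta)$ if $|\eta|>K$, and $\EE_\eta[h(\eta_t)]\leq1=h(\eta)$ otherwise. For $0\leq r<t$, the sequence
\[h(\eta_{r+kt})\exp\big(\psi t\,\#\{0\leq i<k:Z_{r+it}>K\}\big)\ ,\qquad k\geq0\ ,\]
is therefore a supermartingale whose initial value is at most $1$. Let $N_K^{(r)}$ count the times $n\equiv r$ modulo $t$ with $Z_n>K$. Fatou's lemma gives $\EE_\eta[e^{\psi tN_K^{(r)}};\tau<\infty]\leq1$. H\"older's inequality over the $t$ residue classes yields (C3).\qed

\subsection{Proof of (C3) under Assumption \ref{ass1}}
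Negative moments need not exist here, and we use a block construction instead. Fix $\psi$. For a suitable $K$ and every $\eta$ with $|\eta|>K$, we will construct a stopping time $\sigma\in\{1,2,\ldots,\infty\}$, the duration of a \emph{trial}, such that
\begin{equation}\label{trial}
\{\sigma=\infty\}\subset\{\tau=\infty\}\ ,\qquad\EE_\eta[e^{\psi\sigma};\sigma<\infty]\leq1\ .
\end{equation}
This implies (C3). Indeed, start a trial whenever $Z_n>K$ and no trial is running. The products of $e^{\psi\sigma}I_{\sigma<\infty}$ over the successive trials form a supermartingale. On $\{\tau<\infty\}$ all trials end, and their total duration is at least $N_K$.

\medskip\noindent\textsl{Step 1: lanes.} By symmetry, $W_n(y)$ and $W_n(-y)$ have the same law, so that $\EE[\log W_{2n}(0)]\geq2\,\EE[\log W_n(y)]$. We can thus fix $t$ with $\EE[\log W_t(0)]>0$, and then an integer $L$ with
\[2\,\EE[\log(3^{-d}m)]+L\,\EE[\log W_t(0)]>0\ .\]
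Let $w\geq t$ be an integer and $T:=(2+Lt)w$. For each $u\in\Lambda_{2w}$, fix a path of $2w$ steps in $\Lambda_1$ from $0$ to $u$. Consider an individual at $x$. A descendant in generation $T$ \emph{uses the lane} $(x,u)$ if its ancestral line follows the translate of this path to $x+u$, and is at $x+u$ at all times $2w+it$, $0\leq i\leq Lw$.

The law of the number of such descendants does not depend on $(x,u)$. The logarithm of its conditional mean given $\Pi$ is a sum of independent terms, namely $2w$ copies of $\log(3^{-d}m)$ and $Lw$ copies of $\log W_t(0)$. So this conditional mean exceeds $2$ with probability tending to one as $w\to\infty$. By the law of large numbers given $\Pi$, there are $M=M(w)$ and $\varepsilon_w\to0$ such that $M$ individuals at $x$ have at least $M$ descendants using the lane, with probability at least $1-\varepsilon_w$. If they do not, the lane \emph{fails}. For fixed $u$, lanes whose starting points are more than $2t$ apart are independent.

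\medskip\noindent\textsl{Step 2: blocks.} For $z\in\ZZ$, let $B_z:=(wz,0,\ldots,0)+\{0,\ldots,w-1\}^d$. Call $B_z$ \emph{full} if at least half of its sites carry $M$ or more individuals. Suppose that $B_z$ is full, let $A$ be the set of these sites, and let $z'=z\pm1$.

If $u$ is uniform on $\Lambda_{2w}$, each point of $B_{z'}$ lies in $A+u$ with probability at least $5^{-d}/2$. Hence there are $u_1,\ldots,u_{k_0}\in\Lambda_{2w}$, with $k_0$ depending only on $d$, such that the sets $A+u_i$ cover three quarters of $B_{z'}$. We say that the \emph{block step} from $z$ to $z'$ succeeds if at most $w^d/4$ of the lanes $(x,u_i)$ with $x\in A$ fail. In that case $B_{z'}$ is full at time $T$.

If the block step does not succeed, then for some $i$ there are at least $cw^d$ failing lanes $(x,u_i)$ whose starting points are pairwise more than $2t$ apart. Here $c$ depends only on $d$ and $t$. This has probability at most
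\begin{equation}\label{pw}
p_w:=k_0\,2^{w^d}\varepsilon_w^{\,cw^d}\ ,\qquad\text{and}\qquad w^{-1}\log(1/p_w)\to\infty\ .
\end{equation}

Suppose now that the boxes indexed by $X_0:=\{0,2,\ldots,2J-2\}$ are full. Given $X_j$, attempt one block step during $(jT,(j+1)T]$ to each $z'\in X_j\pm1$, from its smallest neighbor in $X_j$. Let $X_{j+1}$ be the set of those $z'$ for which it succeeds, and call $(z',j+1)$ \emph{closed} if it does not. Then $(X_j)$ is an oriented site percolation.

The lanes of a block step stay within distance $4w$ of its target box. Given the past, steps whose targets are at least $10$ apart are thus independent. So any $l$ given sites are all closed with probability at most $p_w^{l/10}$. We apply the contour argument of \cite[Section 10]{Du}. If $(X_j)$ dies out at step $j$, its cluster is enclosed by a contour of some length $l\geq j+J$. There are at most $3^l$ contours of length $l$, and each of them requires a number of closed sites proportional to $l$. Hence, with an absolute constant $c_0>0$,
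\[\PP(X_{j-1}\neq\emptyset=X_j)\leq\sum_{l\geq j+J}(3p_w^{c_0})^l\ .\]
By (\ref{pw}), we can fix $w$, and with it $M$ and $T$, such that
\[q:=3p_w^{c_0}e^{\psi T}\leq\tfrac12e^{-3\psi w}\ .\]
Let $\sigma'$ be $T$ times the number of steps until $(X_j)$ dies out. Then
\begin{equation}\label{sig}
\EE[e^{\psi\sigma'};\sigma'<\infty]\leq\sum_{j\geq1}\sum_{l\geq j+J}q^l\leq2q^J\ .
\end{equation}

\medskip\noindent\textsl{Step 3: starting the trial.} Fix $J\geq2$ so large that $\log_2(MJw^d)+1\leq Jw$, and put $T_0:=3Jw$. With positive probability, a single individual at the origin makes the boxes indexed by $X_0$ full at time $T_0$: the population first doubles at the origin for $Jw$ generations and then moves to its targets.

We claim that, uniformly in $|\eta|>K$, some translate of these boxes is full at time $T_0$ with probability tending to one as $K\to\infty$. If $\eta$ occupies at least $\sqrt K$ sites, individuals more than $2T_0$ apart provide many independent attempts. Otherwise some site carries at least $\sqrt K$ individuals. As $W_{T_0}(y)>0$ a.s.\ for $y\in\Lambda_{T_0}$, the law of large numbers given $\Pi$ then proves the claim.

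Choose $K$ such that the probability of finding no such translate is at most $\frac12e^{-\psi T_0}$. If there is none, put $\sigma:=T_0$. Otherwise run Step 2 from one of them and put $\sigma:=T_0+\sigma'$. By (\ref{sig}),
\[\EE_\eta[e^{\psi\sigma};\sigma<\infty]\leq\tfrac12+2q^Je^{3\psi Jw}\leq\tfrac12+2^{1-J}\leq1\ .\]
This proves (\ref{trial}).\qed

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec12}
This subsection and the next one use only (C1)--(C3). Let $\mathcal{A}$ be a set of configurations modulo translations. Decomposing at the last time $n-j$ at which there is exactly one individual,
\[\gamma^{-n}\,\PP(\tilde\eta_n\in\mathcal{A},n<\tau<\infty)=\sum_{j=0}^nu_{n-j}\,\gamma^{-j}\,\PP(G_j,\tilde\eta_j\in\mathcal{A},j<\tau<\infty)\ .\]
By (\ref{un}) and Lemma \ref{last}, this converges exponentially fast, uniformly in $\mathcal{A}$, to
\[\nu(\mathcal{A}):=\vartheta_1\sum_{j\geq0}\gamma^{-j}\,\PP(G_j,\tilde\eta_j\in\mathcal{A},j<\tau<\infty)\ .\]
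The measure $\nu$ has finite and positive total mass $\vartheta$. This proves the statements on $\{n<\tau<\infty\}$. In the same way,
\begin{equation}\label{dec}
\gamma^{-n}\,\PP(Z_n=k)=\sum_{j=0}^nu_{n-j}\,\gamma^{-j}\,\PP(G_j,Z_j=k)\ .
\end{equation}
By (\ref{small}) and Lemma \ref{gap}, the $j$-th term is $O(e^{-\beta j})$, and the sum converges exponentially fast to
\[\vartheta_k:=\vartheta_1\sum_{j\geq0}\gamma^{-j}\,\PP(G_j,Z_j=k)\ .\]
This is positive because $k$ is a possible value. Theorem \ref{th1} follows. The terms with $j>l$ in (\ref{dec}) give the second claim of Theorem \ref{th2}.

For the first claim, call a path $\omega=(\omega_0,\ldots,\omega_l)$ with $l\geq1$, taken modulo translations, an \emph{excursion} if it has exactly one individual at times $0$ and $l$ and at no time in between. Let $\mathbf{P}(\omega)$ be $\gamma^{-l}$ times the probability of this path. By (\ref{root}) and (\ref{un}), $\mathbf{P}$ is a probability measure on excursions, with mean length $1/\vartheta_1$. Put $n':=\lfloor nt\rfloor$ and fix $0\leq j<l$. Given $Z_n=1$, the probability that the process performs $\omega$ starting at time $n'-j$ is
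\[\frac{u_{n'-j}\,\mathbf{P}(\omega)\,u_{n-n'+j-l}}{u_n}\longrightarrow\vartheta_1\mathbf{P}(\omega)\ .\]
The limits sum to one over the countably many pairs $(\omega,j)$. Hence the excursion straddling $n'$, together with its age, converges in total variation. The distribution $r$ is the image of the limit under $(\omega,j)\mapsto\tilde\omega_j$.\qed

\subsection{Proof of Theorem \ref{th3}}\label{sec3}
Fix $\theta\in\RR^d$ and let $\Gamma:=\log\gamma(\cdot)$. For $\varepsilon\in(0,1)$, H\"older's inequality gives
\[f_n(\theta+\varepsilon\theta')\leq f_n(\theta)^{1-\varepsilon}\,v_n(\theta+\theta')^{\varepsilon}\ .\]
By Lemma \ref{gap} and (C2), $F(z,\zeta)$ is therefore analytic for $z$ in a disc of radius larger than $1/\gamma(\theta)$ and for $\zeta\in\mathbb{C}^d$ with real part near $\theta$. By (\ref{root}) and the implicit function theorem, $\Gamma$ extends analytically to a complex neighborhood of $\theta$.

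Let $(S,Y)$ have the distribution $\gamma(\theta)^{-n}e^{\theta\cdot y}\,\PP(G_{n-1},\eta_n=\delta_y)$ on pairs $(n,y)$, and let $v:=\nabla\Gamma(\theta)$. Differentiating (\ref{root}) twice shows that the Hessian $\Sigma$ of $\Gamma$ at $\theta$ is the covariance matrix of $Y-Sv$ divided by the mean of $S$. It is positive definite because $(S,Y)$ charges every point of $\{1\}\times\Lambda_1$.

For $y\in E$ we have $\Gamma(\theta)\geq\theta\cdot y+\log\PP(\eta_1=\delta_y)$. Thus $\theta\mapsto\Gamma(\theta)-\theta\cdot v$ attains its minimum for every $v$ in the interior of the convex hull of $E$. Every such $v$ is therefore of the form $\nabla\Gamma(\theta)$, and the Legendre transform $I$ of $\Gamma$ is analytic and strictly convex on this set.

Let $\varphi\in[-\pi,\pi]^d$. If $\varphi\neq0$, then $|f_1(\theta+i\varphi)|<f_1(\theta)$, so that $|F(z,\theta+i\varphi)|<1$ for $|z|\leq1/\gamma(\theta)$. By (\ref{ren}) and compactness,
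\[v_n(\theta+i\varphi)=O\big(e^{-\beta n}\gamma(\theta)^n\big)\]
uniformly outside any given neighborhood of $\varphi=0$. For small $\varphi$, Rouch\'e's theorem and the residue theorem give
\[v_n(\theta+i\varphi)=a(\theta+i\varphi)\,e^{n\Gamma(\theta+i\varphi)}+O\big(e^{-\beta n}\gamma(\theta)^n\big)\ ,\]
where $a$ is analytic and $a(\theta)>0$. We insert these estimates and the expansion $\Gamma(\theta+i\varphi)=\Gamma(\theta)+iv\cdot\varphi-\frac12\varphi\cdot\Sigma\varphi+O(|\varphi|^3)$ into the Fourier inversion formula. For $y_n=nv+o(\sqrt n)$, this yields
\[e^{\theta\cdot y_n}\,\PP(\eta_n=\delta_{y_n})=\int_{[-\pi,\pi]^d}v_n(\theta+i\varphi)\,e^{-i\varphi\cdot y_n}\frac{d\varphi}{(2\pi)^d}\sim\frac{a(\theta)\,e^{n\Gamma(\theta)}}{(2\pi n)^{d/2}\sqrt{\det\Sigma}}\ .\]
Since $nI(y_n/n)=\theta\cdot y_n-n\Gamma(\theta)+o(1)$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{th4}}
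Let $g_j(k):=\gamma^{-j}\,\PP(G_j,1\leq Z_j\leq k)$. By (\ref{dec}),
\begin{equation}\label{sum}
\gamma^{-n}\,\PP(1\leq Z_n\leq k)=\sum_{j=0}^nu_{n-j}\,g_j(k)\ ,\qquad\Theta(k)=\vartheta_1\sum_{j\geq0}g_j(k)\ .
\end{equation}
Fix $\beta$ as in Lemma \ref{gap} for $\theta=0$. Let $0<\varepsilon<\kappa<\beta$ and $s:=\alpha+\kappa/\Psi$, so that $e^{-s\Psi}=\gamma e^{-\kappa}$. Take $t$ and $K$ from Lemma \ref{lyap}. Applying that lemma backwards from time $l$ in steps of length $t$, we get for all nonempty $\eta$ and $l\geq0$
\[\EE_\eta\big[Z_l^{-s};Z_1,\ldots,Z_l>K\big]\leq Ce^{-(s\Psi-\varepsilon)l}\ .\]
We decompose at the last time $i\leq j$ with $Z_i\leq K$. By (\ref{small}) and Lemma \ref{gap},
\[\EE\big[Z_j^{-s};G_j,Z_j\geq1\big]\leq C\sum_{i=0}^jf_{i+1}\,e^{-(s\Psi-\varepsilon)(j-i)}\leq C\gamma^je^{-(\kappa-\varepsilon)j}\ .\]
Markov's inequality then gives
\begin{equation}\label{gj}
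g_j(k)\leq Ck^{\alpha+\kappa/\Psi}\,e^{-(\kappa-\varepsilon)j}\ .
\end{equation}
As $\kappa$ can be arbitrarily small, $\Theta(k)\leq k^{\alpha+o(1)}$.

For the lower bound, note that $\PP(\tau=\infty)>0$. Indeed, by (C3) a sufficiently large population dies with probability less than one, and such a population can be reached. Let $j:=\lfloor\log k/(\Psi+\varepsilon)\rfloor$. By Lemma \ref{poly} and Markov's inequality given $\Pi$, $\PP(Z_j>k)\to0$ as $k\to\infty$. Requiring $Z_{n-j}=1$ and letting $n\to\infty$, we obtain
\[\Theta(k)\geq\vartheta_1\gamma^{-j}\,\PP(1\leq Z_j\leq k)\geq c\,k^{\alpha\Psi/(\Psi+\varepsilon)}\]
for large $k$. Hence $\Theta(k)=k^{\alpha+o(1)}$.

Finally, let $k\leq e^{bn}$ and fix $b'\in(b/\Psi,1)$. By (\ref{un}), $u_{n-j}\to\vartheta_1$ uniformly in $j\leq b'n$. Fix $\kappa$, and choose $\varepsilon$ so small that $(\kappa-\varepsilon)b'>\kappa b/\Psi$. Then (\ref{gj}) shows that
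\[\sum_{j>b'n}g_j(k)\leq Ck^\alpha e^{-cn}\ .\]
This is $o(\Theta(k))$ uniformly in $k\leq e^{bn}$, because $k^\alpha/\Theta(k)\leq e^{o(n)}$ in this range. The theorem now follows from (\ref{sum}).\qed

\section{Proof of theorems for the contact process}
We use the graphical construction. The birth arrows are the union of \emph{basic} arrows at rate $\lambda_-$, which are independent of the environment, and of additional arrows. At integer times, the process is a translation invariant Markov chain. We need one consequence of the work of Bezuidenhout and Grimmett \cite{BG}.
\begin{lemma}\label{slab}
For $\lambda>\lambda_c$ there is an $R$ such that the contact process with rate $\lambda$, restricted to the slab $\ZZ\times\{-R,\ldots,R\}^{d-1}$ and started from the origin, has an extinction time $\sigma$ with
\[\PP(\sigma=\infty)>0\ ,\qquad\PP(t<\sigma<\infty)\leq Ce^{-ct}\ .\]
\end{lemma}
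\begin{proof}
By the block construction of \cite{BG}, see \cite[Proposition I.2.22 and Theorem I.2.23]{Li}, the process started from a large fully occupied cube dominates a supercritical two-dimensional oriented percolation. The construction uses only the arrows and death marks in a slab of the above form. The lifetime of this percolation, if finite, has an exponential tail \cite{Du}. From any nonempty subset of the slab, such a cube centered on the axis is filled in unit time with probability bounded below. As in \cite[Theorem I.2.30]{Li}, we restart after each failure. On $\{\sigma<\infty\}$, the time $\sigma$ is then bounded by a sum of geometrically many durations with exponential tails.
\end{proof}

\subsection{Proof of Theorem \ref{th5}}
By Sections \ref{sec12} and \ref{sec3}, it suffices to check (C1)--(C3) with $E=\ZZ^d$. Condition (C1) follows from additivity. If the process started from $A$ equals $\{y\}$, so does the process started from some point of $A$. For the constant $c_K$ in (C2), require that during one time unit no arrow leaves an occupied site, and that all occupied sites except $x$ carry a death mark. All finite sets can be reached from the origin in one time unit. The bound on $v_n(\theta)$ follows by comparison with a branching random walk with birth rate $\lambda_+$.

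We turn to (C3). Take $R$ from Lemma \ref{slab} for the rate $\lambda_-$, and round $\sigma$ up to an integer. By that lemma and dominated convergence, there is an $a>0$ with
\begin{equation}\label{tr}
\EE[e^{a\sigma};\sigma<\infty]\leq1\ .
\end{equation}
For each coordinate direction, partition $\ZZ^d$ into \emph{tubes} parallel to this direction, whose cross sections are the cubes of a grid of mesh $2R+1$. Divide the tubes of each direction into $2^{d-1}$ classes according to the parities of their grid indices. This gives $D:=d\,2^{d-1}$ classes. Slabs of half-width $R$ along the same direction, centered at points of different tubes of one class, are disjoint.

Fix a class. Whenever, at an integer time, the population meets one of its tubes in which no trial is running, we choose an occupied site of that tube and start a \emph{trial}. The trial is the process started from this site which uses only the death marks and basic arrows in the slab centered at the site. It ends at the first integer time at which it is empty. Its duration is distributed as $\sigma$, and an infinite trial implies $\tau=\infty$.

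Let $\mathcal{F}_n$ be generated by the environment and the graphical construction up to time $n$, and put
\[M_n:=\prod_{\text{trials $i$ started by time }n}\EE\big[e^{a\sigma_i}I_{\sigma_i<\infty}\mid\mathcal{F}_n\big]\ .\]
The factor of a running trial is a function of its age and its current state. During $(n,n+1]$, the running trials are driven by Poisson processes in disjoint slabs, so they are conditionally independent given $\mathcal{F}_n$. Each new trial contributes a factor which is at most one, by (\ref{tr}). Hence $(M_n)$ is a nonnegative supermartingale with $M_0\leq1$. On $\{\tau<\infty\}$ there are finitely many trials, all of them end, and $M_n\to\exp(a\sum_i\sigma_i)$. By Fatou's lemma,
\[\EE_A\Big[\exp\Big(a\sum_i\sigma_i\Big);\tau<\infty\Big]\leq1\]
for every finite set $A$.

If $\eta_n$ meets a tube of the class, a trial of that tube runs during $(n,n+1]$. Let $U(B)$ be the number of tubes, of all classes together, which meet a set $B$. H\"older's inequality over the $D$ classes gives
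\begin{equation}\label{surf}
\EE_A\Big[\exp\Big(\frac aD\sum_{n\geq0}U(\eta_n)\Big);\tau<\infty\Big]\leq1\ .
\end{equation}
Since $d\geq2$, every coordinate is transversal to the tubes of some direction. It therefore takes at most $(2R+1)U(B)$ values on $B$, and so
\[U(B)\geq\frac{|B|^{1/d}}{2R+1}\ .\]
Thus (\ref{surf}) implies (C3) as soon as $aK^{1/d}\geq\psi D(2R+1)$.\qed

\subsection{Proof of Theorem \ref{th6}}
The first equality is the self-duality of the contact process. For the second one, let $\rho:=-\log\gamma$.

If $|A|\geq2$, then $\PP(\eta_1=A)>0$. So Lemmas \ref{gap} and \ref{last} give
\[\PP_A(G_{n-1},Z_n=1)+\PP_A(G_n,n<\tau<\infty)\leq C_Ae^{-\beta n}\gamma^n\ .\]
Decompose at the first integer time at which there is exactly one individual, and use Section \ref{sec12}. We find that $\gamma^{-n}\PP_A(\tilde\eta_n\in\cdot\,,n<\tau<\infty)$ converges exponentially fast in total variation to $h_A\nu$, where
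\[h_A:=\sum_{j\geq1}\gamma^{-j}\,\PP_A(G_{j-1},Z_j=1)\in(0,\infty)\ .\]
For $|A|=1$, the same holds with $h_A=1$. By the Markov property at time $n$, uniformly in $s\in[0,1]$,
\[e^{\rho(n+s)}\,\PP_A(n+s<\tau<\infty)=e^{\rho s}h_A\sum_B\nu(B)\,\PP_B(\tau>s\mid\tau<\infty)+O(e^{-\beta n})\ .\]
The main term is positive and continuous in $s$. Hence $e^{\rho t}\,\PP_A(t<\tau<\infty)$ is exponentially close to a positive continuous function of period $1$.

The whole argument applies equally to the process observed at the multiples of $\sqrt2$. It gives the same $\rho$, because $\PP_A(t<\tau<\infty)$ is monotone in $t$. So $e^{\rho t}\,\PP_A(t<\tau<\infty)$ is also exponentially close to a continuous function of period $\sqrt2$. Two continuous periodic functions with incommensurable periods whose difference tends to zero are equal to the same constant. This constant is $c_A$.\qed

\end{document}
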